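\documentclass[a4paper,12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Lb}[1]{\mathcal{L}_{#1}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{notation}{Notation}
\renewcommand{\labelenumi}{\arabic{enumi})}

\begin{document}

\title{A short proof of the standard monomial theorem\\ for wonderful group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the wonderful compactification of an adjoint semisimple group. Appel proved that the standard monomial basis of $H^0(X,\Lb\lambda)$ is compatible with the closures of the $B\times B$-orbits, and that the monomials can be chosen to vanish on the closures on which they are not standard. We give a short proof of both statements, the same in every characteristic. It uses neither a compatible Frobenius splitting nor the closure relations between the orbits, and it applies to all closed $B\times B$-stable subsets of $X$.
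\end{abstract}

\section{Introduction}

Let $G$ be an adjoint semisimple group over an algebraically closed field of any characteristic, and $B$ a Borel subgroup. Littelmann's path vectors form a basis of $H^0(G/B,\Lb\lambda)$ that is adapted to all Schubert varieties at once. On a given Schubert variety the standard path vectors remain a basis, and the others vanish.

The closed orbit $Y$ of the wonderful compactification $X$ of $G$ is the flag variety of $G\times G$. Chiriv\`i and Maffei \cite{CM03} obtained a basis of $H^0(X,\Lb\lambda)$ by extending path vectors from $Y$ to $X$ and multiplying them by equations of the boundary divisors. Appel \cite{A05} showed that, for any choice of the extensions, an explicit part of this basis restricts to a basis on a given $B\times B$-orbit closure. She also showed that for a suitable choice the remaining part restricts to zero. The construction of \cite{CM03} was later carried over to all wonderful varieties in \cite{BCGM}, which refers to \cite{A05} for the $B\times B$-orbit closures. We know of no other proof of Appel's theorem.

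Her proof follows the treatment of large Schubert varieties by Brion and Polo \cite{BP00}. It rests on four results: the compatible Frobenius splitting of all orbit closures \cite{BP00,HT05}, with its cohomological consequences and their transfer to characteristic zero; Brion's theorem on intersections with $G\times G$-orbit closures \cite{B98}; Springer's closure relations \cite{Sp02}; and Dabrowski's criterion for the existence of sections on a Schubert variety \cite{D92}. Linear independence, the dimension count and the choice of good extensions then take three separate arguments.

The proof given here needs none of these four results. Its main step is to show that $\oo_X\to f_*\oo_E$ is surjective for a certain class of morphisms $f:E\to X$ with connected fibres. For this we use the descending induction by which Seshadri \cite{Se87} proved the normality of Schubert varieties, in the form given to it by Brion \cite{B01,B03}. Brion applies it to irreducible multiplicity-free varieties, which include the $B\times B$-orbit closures in $X$. He obtains normality and the Cohen--Macaulay property, and in \cite{B01} reduced intersections with the closures of orbits of the whole group. What we add is a class of morphisms, with possibly reducible source, that is preserved by the induction. It shows directly that any two closed $B\times B$-stable sets have reduced intersection. Once reducible sets are allowed, one exact sequence gives linear independence and spanning together, and one subtraction gives the good extensions.

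Sections 2 and 3 collect the facts we quote: the basic structure of $X$, the extension of sections from $Y$ to $X$, and Littelmann's theorem. They also underlie \cite{A05}, and we make no claim about the methods in their published proofs. Section 4 contains the definition of the monomials and the statement of the theorem. The basis property is proved in Section 5, and the good extensions are constructed in Section 6.

\section{The wonderful compactification}

Fix a maximal torus $T\subset B$. Let $\Lambda\supset\Lambda^+$ be the weight lattice and the set of dominant weights, $\alpha_1,\dots,\alpha_l$ the simple roots, and $w_0$ the longest element of the Weyl group. A tilde denotes the preimage in the simply connected cover of $G$. Put $\GG=G\times G$ and $\BB=B\times B$.

For $I\subseteq\{1,\dots,l\}$, let $Q_I\supseteq B$ and $Q_I^-$ be the corresponding opposite parabolic subgroups, and $G_I$ the adjoint group of their common Levi subgroup. For every Borel subgroup $B'$ of $G$, the images of $B'\cap Q_I$ and of $B'\cap Q_I^-$ in $G_I$ are Borel subgroups.

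\begin{prop}[\cite{CP83,St87}; see Section 6.1 in \cite{BK05} and Section 1 in \cite{Sp02}]\label{structure}\
\begin{enumerate}
\item $X$ is a smooth projective $\GG$-variety with finitely many $\BB$-orbits, and $X\setminus G$ is a union of smooth divisors $S_1,\dots,S_l$ with normal crossings. The $\GG$-orbits $X_I^\circ$ have the closures $X_I=\bigcap_{i\notin I}S_i$. The only closed orbit is $Y=X_\emptyset\cong G/B\times G/B$.
\item There is a $\BB$-stable open set $X_0$ that meets each $X_I^\circ$ in exactly one $\BB$-orbit. It is an affine space in which the $S_i\cap X_0$ are coordinate hyperplanes.
\item There is an equivariant fibration $q:X_I\to G/Q_I^-\times G/Q_I$ whose fibre is the wonderful compactification of $G_I$. It identifies $X_I^\circ$ with $\GG\times^{Q_I^-\times Q_I}G_I$, where $Q_I^-$ and $Q_I$ act on $G_I$ by left and right translations.
\end{enumerate}
\end{prop}

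For $\lambda\in\Lambda$, let $\Lb\lambda$ be the $\tilde G\times\tilde G$-linearized line bundle on $X$ whose restriction to $Y$ belongs to the weight $(-w_0\lambda,\lambda)$. Its restrictions are denoted by the same symbol.

\begin{prop}[\cite{CP83,St87}; see also \cite{CM03} and Sections 1 and 3 in \cite{BP00}]\label{bundles}\
\begin{enumerate}
\item $S_i$ is the divisor of an invariant section $\sigma_i\in H^0(X,\Lb{\alpha_i})$.
\item For $\mu\in\Lambda^+$, every section of $\Lb\mu$ on $Y$ extends to $X$.
\item For $I=\{i\}$, the fibres of $q|_Y$ are copies of $\PP^1\times\PP^1$. For $\mu\in\Lambda$, the degree of $\Lb\mu$ on both factors is $\langle\mu,\check\alpha_i\rangle$.
\end{enumerate}
\end{prop}

\begin{notation}
A \textbf{stable set} is a closed $\BB$-stable subset of $X$. The irreducible stable sets are the $\BB$-orbit closures. Subsets of $X$, including intersections, carry the reduced structure unless we say otherwise.

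For $n\in\mathbb N_0^l$, write $n\alpha=\sum n_i\alpha_i$ and $\sigma^n=\prod\sigma_i^{n_i}$. The unit vectors are $e_1,\dots,e_l$. For a stable set $V$, let $V_n$ be the closure of $\{z\in V\mid\sigma^n(z)\ne0\}$. This is the union of the components of $V$ on which $\sigma^n$ is not identically zero. In particular $V_n$ is stable and $(V_m)_n=V_{m+n}$.
\end{notation}

\section{Standard monomials for $Y$}

For $\mu\in\Lambda^+$, let $B_\mu$ be the set of LS-paths of shape $(-w_0\mu,\mu)$ for $\GG$. A path $\pi\in B_\mu$ has an initial direction $i(\pi)$ in the Weyl group of $\GG$, taken as a minimal coset representative. It also has a path vector $p_\pi^{(\mu)}\in H^0(Y,\Lb\mu)$ of weight $-\pi(1)$.

\begin{defi}
Let $Y'\subseteq Y$ be a union of Schubert varieties. The path $\pi$ is \textbf{standard on $Y'$} if $Y'$ contains the Schubert variety of $i(\pi)$.
\end{defi}

\begin{prop}[Littelmann \cite{Li98a,Li98b}]\label{paths}
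The $p_\pi^{(\mu)}$ with $\pi$ standard on $Y'$ restrict to a basis of $H^0(Y',\Lb\mu)$. The other path vectors vanish on $Y'$.
\end{prop}

\section{Standard monomials for stable sets}

For all $\mu\in\Lambda^+$ and $\pi\in B_\mu$, choose any extension $x_\pi^{(\mu)}\in H^0(X,\Lb\mu)$ of $p_\pi^{(\mu)}$. For $\lambda\in\Lambda^+$, consider the family
\[
\M^{(\lambda)}=\{\sigma^nx_\pi^{(\mu)}\mid n\in\mathbb N_0^l,\ \mu=\lambda-n\alpha\in\Lambda^+,\ \pi\in B_\mu\}\subset H^0(X,\Lb\lambda).
\]

\begin{defi}
The monomial $\sigma^nx_\pi^{(\mu)}$ is \textbf{standard on} the stable set $V$ if $\pi$ is standard on $V_n\cap Y$.
\end{defi}

Suppose that $Z$ is the closure of a $\BB$-orbit in $X_I^\circ$. Then $Z_n=Z$ if $n_i=0$ for all $i\notin I$, and $Z_n$ is empty otherwise. So a monomial is standard on $Z$ exactly when $n$ is supported on $I$ and $\pi$ is standard on $Z\cap Y$, which is the definition in \cite{A05}. Appel's theorem is the following statement for irreducible $V$.

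\begin{thm}\
\begin{enumerate}
\item For every choice of extensions, every $\lambda\in\Lambda^+$ and every stable set $V$, the members of $\M^{(\lambda)}$ that are standard on $V$ restrict to a basis of $H^0(V,\Lb\lambda)$.
\item The extensions can be chosen as weight vectors of weight $-\pi(1)$ in such a way that, for all $\lambda$ and $V$, the members of $\M^{(\lambda)}$ that are not standard on $V$ form a basis of the kernel of $H^0(X,\Lb\lambda)\to H^0(V,\Lb\lambda)$.
\end{enumerate}
\end{thm}

\section{A basis for $H^0(V,\Lb\lambda)$}

We first show that stable sets have reduced intersections. By a minimal parabolic subgroup we mean a subgroup $P\supset\BB$ of $\GG$ with $P/\BB\cong\PP^1$. The base point of $P/\BB$ is denoted by $o$. The following description of the $P$-orbits is known (compare \cite{B01,Sp02}); we include a proof.

\begin{lemma}\label{orbits}
Let $P$ be a minimal parabolic subgroup and $O$ a $P$-orbit in $X$. There is a $P$-equivariant morphism $\varphi:O\to P/\BB$ such that $\varphi^{-1}(o)$ and its complement in $O$ are $\BB$-orbits.
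\end{lemma}

\begin{proof}
The argument is the same for both factors of $\GG$, so let $P=P_\alpha\times B$ for a simple root $\alpha$. Let $\Omega\subseteq X_I^\circ$ be the $G\times B$-orbit containing $O$. The fibres of $X_I^\circ\to G/Q_I$ are the $G\times1$-orbits, so $\Omega$ is the preimage of a Schubert cell $BxQ_I/Q_I$. Thus
\[
\Omega\cong B\times^H\bigl(G\times^{Q_I^-}G_I\bigr),\qquad H=B\cap xQ_Ix^{-1},
\]
where $H$ acts on $G_I$ by right translations, through a surjection onto a Borel subgroup $B_I$. Dividing by $B_I$ gives a $G$-equivariant morphism
\[
\psi:\Omega\to G\times^{Q_I^-}(G_I/B_I)\cong G/B
\]
whose fibres are the $1\times B$-orbits. Hence the $\BB$-orbits in $\Omega$ are the preimages of the Schubert cells, and $O$ is the preimage of a set $P_\alpha wB/B=BwB/B\sqcup Bs_\alpha wB/B$ with $w<s_\alpha w$. Let $\varphi$ be $\psi$ followed by $P_\alpha wB/B\cong P_\alpha\times^B(BwB/B)\to P_\alpha/B$.
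\end{proof}

\begin{defi}
A proper $\BB$-equivariant morphism $f:E\to X$ is \textbf{tame} if $E$ is reduced, the non-empty fibres of $f$ are connected, and $f$ has a section over each $\BB$-orbit in $f(E)$. The scheme $E$ may be reducible, and the sections need not be equivariant.
\end{defi}

\begin{prop}\label{tame}
If $f:E\to X$ is tame, then $\oo_X\to f_*\oo_E$ is surjective.
\end{prop}

\begin{proof}
Put $V=f(E)$, and let $C=C(f)$ be the support of the cokernel. Both are stable sets.

\emph{Step 1: $C$ does not meet $X_0$.} A regular function on $f^{-1}(X_0)$ is constant on the fibres of $f$, so it has the form $g\circ f$ for a function $g$ on the set $V\cap X_0$. This set is a union of coordinate subspaces $X_I\cap X_0$. For each of them take a section of $f$ over $X_I^\circ\cap X_0$. The closure of its image is proper and birational over the smooth variety $X_I$. Hence $g$ is a polynomial on $X_I\cap X_0$.

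A monomial in the coordinates that is non-zero on two of these subspaces is non-zero on their intersection, so it has the same coefficient in both polynomials. Therefore $g$ is the restriction of one polynomial on $X_0$. As $E$ is reduced and $X_0$ is affine, the claim follows.

\emph{Step 2: for every minimal parabolic subgroup $P$, the morphism}
\[
f':E'=P\times^{\BB}E\to X,\qquad[p,y]\mapsto pf(y),
\]
\emph{is tame.} Write $f'=\pr\circ h$, where $\pr:P/\BB\times X\to X$ is the projection and $h[p,y]=(p\BB,pf(y))$. Locally over $P/\BB$, a section of $P\to P/\BB$ identifies $h$ with $\mathrm{id}\times f$. So $E'$ is reduced, $f'$ is proper, and $h$ is proper with connected fibres.

Let $z\in PV$. The fibre $f'^{-1}(z)$ is mapped by $h$ onto the set
\[
\Gamma=\{p\BB\in P/\BB\mid p^{-1}z\in V\},
\]
so it is connected if $\Gamma$ is. Apply Lemma \ref{orbits} to $O=Pz$. The non-empty closed $\BB$-stable subset $V\cap O$ of $O$ is either $O$ or $\varphi^{-1}(o)$.

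In the first case $\Gamma=P/\BB$, and a section of $f$ over $\BB z$ is also one of $f'$, because $E\subset E'$. In the second case $\Gamma=\{\varphi(z)\}$. As $P\to P/\BB$ has sections over $o$ and over its complement, $\varphi|_{\BB z}$ lifts to a morphism $\tau:\BB z\to P$. If $s$ is a section of $f$ over $\varphi^{-1}(o)$, then $u\mapsto[\tau(u),s(\tau(u)^{-1}u)]$ is a section of $f'$ over $\BB z$.

\emph{Step 3: $C(f')$ contains $PC\setminus C$.} This is the Seshadri--Brion argument; compare Section 3 in \cite{B03}. Let $\mathcal Q$ be the image and $\mathcal F$ the cokernel of $\oo_{P/\BB\times X}\to h_*\oo_{E'}$. We have $R^1\pr_*\oo_{P/\BB\times X}=0$, and $R^2\pr_*$ vanishes on coherent sheaves. Hence $R^1\pr_*\mathcal Q=0$, and $f'_*\oo_{E'}\to\pr_*\mathcal F$ is surjective. This map kills the image of $\oo_X$, so $C(f')$ contains the support of $\pr_*\mathcal F$.

By the local description of $h$, the support of $\mathcal F$ is $\{(p\BB,z)\mid p^{-1}z\in C\}$. Over $X\setminus C$ this closed set misses $\{o\}\times X$, so it is finite over $X\setminus C$, with image $PC\setminus C$. Thus the support of $\pr_*\mathcal F$ contains $PC\setminus C$.

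\emph{Conclusion.} If the proposition fails, choose a counterexample $f$ with $\dim C$ maximal, and a component $C_1$ of $C$ of that dimension. Every $\GG$-orbit meets $X_0$, so $C_1$ is not $\GG$-stable by Step 1. The minimal parabolic subgroups generate $\GG$, so $PC_1\ne C_1$ for one of them. As $PC_1$ is closed and irreducible, $\dim PC_1>\dim C$. By Steps 2 and 3, $f'$ is tame and $\dim C(f')>\dim C$, a contradiction.
\end{proof}

The next statement is the one that is obtained from Frobenius splitting in \cite{BP00,HT05,A05}.

\begin{cor}\label{reduced}
The scheme-theoretic intersection of two stable sets $V$ and $V'$ is reduced.
\end{cor}

\begin{proof}
Let $\BB$ act trivially on $\PP^1$, and put
\[
E=(V\times\{0\})\cup\bigl((V\cap V')\times\PP^1\bigr)\cup(V'\times\{\infty\})\subseteq X\times\PP^1.
\]
The projection $f:E\to X$ is tame. Let $g$ be a regular function on an affine open set $U\subset X$ that vanishes on the set $V\cap V'\cap U$. The functions $g\circ f$ away from $X\times\{\infty\}$ and $0$ away from $X\times\{0\}$ glue to a regular function on $f^{-1}(U)$. By Proposition \ref{tame} it comes from some $g'\in\oo_X(U)$. Then $g-g'$ vanishes on $V$ and $g'$ vanishes on $V'$. So $g$ lies in the sum of the two ideals.
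\end{proof}

Reducedness also implies the case of Brion's theorem on intersections \cite{B98} that we need.

\begin{lemma}\label{proper}
If $V$ is stable and $n_i=0$, then $(V\cap S_i)_n=V_n\cap S_i$.
\end{lemma}

\begin{proof}
Both sides commute with finite unions, so let $V$ be irreducible. It suffices to show the following: if $j\ne i$ and $V$ lies in neither $S_i$ nor $S_j$, then no component of $V\cap S_i$ lies in $S_j$. Such a component $C$ has codimension one in $V$, so it is also a component of $V\cap(S_i\cup S_j)$. By Corollary \ref{reduced}, the product $\sigma_i\sigma_j$ generates the maximal ideal $\mathfrak m\neq0$ of the local ring $\oo_{V,C}$. Both factors lie in $\mathfrak m$. Hence $\mathfrak m=\mathfrak m^2$, contrary to Nakayama's lemma.
\end{proof}

The following vanishing is deduced in \cite{BP00,A05} from a list of the components of $V\cap Y$. We obtain it by counting dimensions.

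\begin{lemma}\label{negative}
Let $V$ be a stable set with no component in $S_i$. If $\langle\mu,\check\alpha_i\rangle<0$, then $H^0(V\cap Y,\Lb\mu)=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $V=V_{e_i}$. By Lemma \ref{proper} it passes to $V\cap S_j$ for $j\ne i$. So we may assume that $V\subseteq X_I$, where $I=\{i\}$. Then $V\cap X_I^\circ$ is dense in $V$.

Let $z\in V\cap X_I^\circ$ and $q(z)=(gQ_I^-,g'Q_I)$. The group $(B\cap gQ_I^-g^{-1})\times1$ preserves $V$. On the fibre of $X_I^\circ$ through $z$, a copy of $G_I=\mathrm{PGL}_2$, it acts by the left translations of a Borel subgroup. Hence the fibre of $q|_V$ through $z$ has dimension at least two at $z$. By semicontinuity of fibre dimension, this holds at every $z\in V$.

Since $Y$ is a Cartier divisor in $X_I$, every point of $V\cap Y$ therefore lies on a complete irreducible curve in $V\cap Y$ that is contracted by $q$. By Proposition \ref{bundles}, $\Lb\mu$ has negative degree on this curve, so all sections vanish on it.
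\end{proof}

Now we lift bases from the closed orbit. As in \cite{CP83,St87}, sections are filtered by their order of vanishing on the boundary. We treat one divisor at a time.

\begin{prop}\label{lift}
Let $V$ be stable and $\lambda\in\Lambda$. For each $n\in\mathbb N_0^l$, let $\A_n$ be a family in $H^0(X,\Lb{\lambda-n\alpha})$ that restricts to a basis of $H^0(V_n\cap Y,\Lb{\lambda-n\alpha})$. Then the products $\sigma^na$, where $n\in\mathbb N_0^l$ and $a\in\A_n$, restrict to a basis of $H^0(V,\Lb\lambda)$.
\end{prop}

\begin{proof}
We use induction on the number of indices $i$ with $V\not\subseteq S_i$. If there is none, then $V\subseteq Y$ and $V_n=\emptyset$ for $n\ne0$, so there is nothing to prove.

Otherwise fix such an $i$. For $m\ge0$ put $V^m=V_{me_i}$ and $K_m=H^0(V^m,\Lb{\lambda-m\alpha_i})$. In $\oo_{V^m}$, the annihilator of $\sigma_i$ is the ideal of $V^{m+1}$, and $\sigma_i$ generates the ideal of $V^m\cap S_i$ by Corollary \ref{reduced}. This gives an exact sequence
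\[
0\to K_{m+1}\xrightarrow{\ \sigma_i\ }K_m\to H^0(V^m\cap S_i,\Lb{\lambda-m\alpha_i}).
\]
By Lemma \ref{proper}, the set $(V^m\cap S_i)_n\cap Y$ equals $V_{n+me_i}\cap Y$ if $n_i=0$. It is empty if $n_i>0$. By induction, the products $\sigma^na$ with $n_i=0$ and $a\in\A_{n+me_i}$ restrict to a basis of the last term. They are defined on $V^m$, so they give a basis of $K_m/\sigma_iK_{m+1}$.

Consider the decreasing filtration $F_m=\sigma_i^mK_m$ of the finite-dimensional space $K_0=H^0(V,\Lb\lambda)$. We have shown that the $\sigma^na$ with $n_i=m$ and $a\in\A_n$ give a basis of $F_m/F_{m+1}$. Each component of $V$ contains a $\BB$-fixed point, which lies in $Y\subseteq S_i$. So $\bigcap_mF_m=0$ by Krull's intersection theorem, and $F_m=0$ for large $m$.
\end{proof}

\begin{proof}[Proof of part 1) of the Theorem]
Let $n\in\mathbb N_0^l$ and $\mu=\lambda-n\alpha$. If $\mu$ is dominant, let $\A_n$ consist of the $x_\pi^{(\mu)}$ with $\pi$ standard on $V_n\cap Y$. These restrict to a basis of $H^0(V_n\cap Y,\Lb\mu)$ by Proposition \ref{paths}.

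If $\langle\mu,\check\alpha_i\rangle<0$ for some $i$, then $n_i>0$, because $\lambda$ is dominant and $\langle\alpha_j,\check\alpha_i\rangle\le0$ for $j\ne i$. So $V_n$ has no component in $S_i$, and $H^0(V_n\cap Y,\Lb\mu)=0$ by Lemma \ref{negative}. In this case let $\A_n$ be empty. Proposition \ref{lift} now gives the assertion.
\end{proof}

\section{The choice of the extensions}

Because part 1) holds for reducible sets, each extension can be corrected on all orbit closures at the same time.

\begin{prop}\label{good}
For $\mu\in\Lambda^+$ and $\pi\in B_\mu$, the path vector $p_\pi^{(\mu)}$ has an extension $y_\pi^{(\mu)}\in H^0(X,\Lb\mu)$ of weight $-\pi(1)$ that vanishes on every stable set $V$ such that $\pi$ is not standard on $V\cap Y$.
\end{prop}

\begin{proof}
Let $N$ be the union of these finitely many sets $V$. Then $\pi$ is not standard on $N\cap Y$, since Schubert varieties are irreducible. By part 1), $x_\pi^{(\mu)}$ agrees on $N$ with a linear combination $r$ of the monomials $\sigma^nx_\nu^{(\mu-n\alpha)}$ that are standard on $N$.

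Restrict this equation to $N\cap Y$. There $x_\pi^{(\mu)}$ and the monomials with $n\ne0$ vanish, while those with $n=0$ are linearly independent, by Proposition \ref{paths}. So $r$ involves only monomials with $n\ne0$, and $r|_Y=0$. Hence $x_\pi^{(\mu)}-r$ extends $p_\pi^{(\mu)}$ and vanishes on $N$. Restriction to $Y$ and to $N$ is $\tilde T\times\tilde T$-equivariant, so the component of weight $-\pi(1)$ of this section has the same two properties.
\end{proof}

\begin{proof}[Proof of part 2) of the Theorem]
Use the extensions $y_\pi^{(\mu)}$. The $\sigma_i$ are invariant, so $\sigma^ny_\pi^{(\mu)}$ has weight $-\pi(1)$. Suppose that this monomial is not standard on $V$. Then $y_\pi^{(\mu)}$ vanishes on $V_n$ by Proposition \ref{good}, and $\sigma^n$ vanishes on the other components of $V$. So the monomial vanishes on $V$.

By part 1), applied to $X$ and to $V$, the family $\M^{(\lambda)}$ is a basis of $H^0(X,\Lb\lambda)$ and its standard members remain linearly independent on $V$. Therefore the non-standard members form a basis of the kernel.
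\end{proof}

\begin{thebibliography}{BCGM15}

\bibitem[A05]{A05} K.~Appel, \emph{Standard monomials for wonderful group compactifications}, arXiv:math/0512020.

\bibitem[BCGM15]{BCGM} P.~Bravi, R.~Chiriv\`i, J.~Gandini, A.~Maffei, \emph{Standard monomial theory for wonderful varieties}, arXiv:1504.02387.

\bibitem[B98]{B98} M.~Brion, \emph{The behaviour at infinity of the Bruhat decomposition}, Comment. Math. Helv. 73 (1998), 137--174.

\bibitem[B01]{B01} M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. 76 (2001), 263--299.

\bibitem[B03]{B03} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003); arXiv:math/0211028.

\bibitem[BK05]{BK05} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BP00]{BP00} M.~Brion, P.~Polo, \emph{Large Schubert varieties}, Represent. Theory 4 (2000), 97--126.

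\bibitem[CM03]{CM03} R.~Chiriv\`i, A.~Maffei, \emph{The ring of sections of a complete symmetric variety}, J. Algebra 261 (2003); arXiv:math/0204354.

\bibitem[CP83]{CP83} C.~De Concini, C.~Procesi, \emph{Complete symmetric varieties}, in: Invariant theory, Lecture Notes in Math. 996, Springer, 1983.

\bibitem[D92]{D92} R.~Dabrowski, \emph{A simple proof of a necessary and sufficient condition for the existence of nontrivial global sections of a line bundle on a Schubert variety}, Contemp. Math. 139 (1992).

\bibitem[HT05]{HT05} X.~He, J.~F.~Thomsen, \emph{Geometry of $B\times B$-orbit closures in equivariant embeddings}, arXiv:math/0510088.

\bibitem[Li98a]{Li98a} P.~Littelmann, \emph{Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc. 11 (1998), 551--567.

\bibitem[Li98b]{Li98b} P.~Littelmann, \emph{The path model, the quantum Frobenius map and standard monomial theory}, in: Algebraic groups and their representations, Kluwer, 1998.

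\bibitem[Se87]{Se87} C.~S.~Seshadri, \emph{Line bundles on Schubert varieties}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Institute, 1987.

\bibitem[Sp02]{Sp02} T.~A.~Springer, \emph{Intersection cohomology of $B\times B$-orbit closures in group compactifications}, J. Algebra 258 (2002), 71--111.

\bibitem[St87]{St87} E.~Strickland, \emph{A vanishing theorem for group compactifications}, Math. Ann. 277 (1987), 165--171.

\end{thebibliography}

\end{document}
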